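\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\ex{\mathrm{ex}}
\def\e{\varepsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bG{\mathbf{G}}
\def\loc{\mathrm{loc}}
\def\Fr{\mathrm{Fr}}

\title{On the blow-up conjecture in algebraic and product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grzesik, Janzer and Nagy conjectured that if $\ex(n,F)=O(n^{2-\alpha})$, then the $r$-blowup of $F$ satisfies $\ex(n,F[r])=O(n^{2-\alpha/r})$.

We prove this bound, for every $F$ and $r$, for algebraic host graphs that are $F[r]$-free over the algebraic closure. We also prove it, up to $o(1)$ in the exponent, for random samples from the $r$th tensor power of an arbitrary graph. For all even cycles and theta graphs, and all $r$, we obtain the conjectured exponent in every sufficiently dense subgraph of an algebraic graph. The conjecture remains open for unrestricted host graphs.
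\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges that an $n$-vertex graph can have without containing $H$. When $H$ is bipartite, even the exponent of this function is usually unknown. It is therefore valuable to understand how the exponent changes under natural operations on $H$. A theorem of this kind is the main step in the recent proof of the rational exponents conjecture (see \cite{CJJ26}).

Here we consider the blow-up operation. The $r$-blowup $F[r]$ of a graph $F$ has vertex set $V(F)\times \Z_r$, with $(u,i)$ adjacent to $(v,j)$ whenever $uv\in E(F)$. Grzesik, Janzer and Nagy showed that $\ex(n,T[r])=O(n^{2-1/r})$ for every tree $T$, and proposed a general rule.

\begin{conjecture}[Grzesik--Janzer--Nagy \cite{GJN}] \label{con:general}
If $0\leq\alpha\leq 1$ and $\ex(n,F)=O(n^{2-\alpha})$, then $\ex(n,F[r])=O(n^{2-\frac{\alpha}{r}})$ for all $r\geq 1$.
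\end{conjecture}

Let $\theta_{k,t}$ consist of $t$ internally disjoint paths of length $k$ between two vertices, so that $\theta_{k,2}=C_{2k}$. Faudree and Simonovits \cite{FS83} proved that $\ex(n,\theta_{k,t})=O(n^{1+1/k})$, so the following is a special case.

\begin{conjecture} \label{con:theta}
For all $r,k,t\geq 2$, we have $\ex(n,\theta_{k,t}[r])=O(n^{2-\frac1r+\frac1{rk}})$.
\end{conjecture}

Janzer, Methuku and Nagy \cite{JMN} proved this for $k=3$ and $r=2$, and pointed out that both $C_6[r]$ and $C_{2k}[2]$ appear to need different methods. For general parameters, a theorem of F\"uredi \cite{Fu91} gives $\ex(n,C_{2k}[r])=O(n^{2-\frac1{2r}})$, and Janzer \cite{Jan} showed that $\ex(n,C_{2k}[r])\leq n^{2-\frac1r+\frac1{k+r-1}+o(1)}$. Meanwhile Erd\H os's conjecture on degenerate graphs, which motivated \cite{GJN}, has been disproved \cite{OAI}. This makes it natural to look for a counterexample to Conjecture~\ref{con:general} as well.

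We do not settle either conjecture for arbitrary host graphs. What we prove is that the predicted exponents hold, with no restriction on the parameters, in the two main classes of graphs that have been used to beat the probabilistic deletion bound.

The first class is algebraic. An \emph{algebraic graph of complexity at most $s$} over an algebraically closed field $K$ is a triple $\bG=(A,B,E)$, where $A,B\subset K^s$ and $E\subset A\times B$, and each of the three sets is defined by a Boolean combination of at most $s$ polynomial equations of degree at most $s$. We view $\bG$ as a bipartite graph on disjoint copies of $A$ and $B$, and put $d(\bG)=\max(\dim A,\dim B)$. If $K=\overline{\F}_q$, then $\bG(q)$ is the subgraph induced by the points with coordinates in $\F_q$. It has $O_s(q^{d(\bG)})$ vertices and $O_s(q^{\dim E})$ edges. Norm graphs \cite{KRS96} and random algebraic graphs \cite{BC18} are of this form.

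\begin{theorem} \label{thm:algebraic}
Let $\ex(n,F)=O(n^{2-\alpha})$, where $0\leq\alpha\leq 1$, and let $r\geq1$. Then every $F[r]$-free algebraic graph $\bG=(A,B,E)$ over $\overline{\F}_q$ satisfies
$$\dim E\leq \Big(2-\frac{\alpha}{r}\Big)d(\bG).$$
In particular, if $\bG$ has bounded complexity and $\bG(q)$ has $n=\Theta(q^{d(\bG)})$ vertices, then $\bG(q)$ has $O(n^{2-\alpha/r})$ edges.
\end{theorem}

The bound on $\ex(n,F)$ is used as a black box. On the other hand, the theorem assumes that $F[r]$ is absent over $\overline{\F}_q$. Some constructions, such as Brown's \cite{Br66}, only avoid the forbidden graph over special finite fields, and others need vertices or edges to be deleted. For cycles and theta graphs we can allow both.

\begin{theorem} \label{thm:theta}
For all integers $r,k,t,s\geq 2$ there exist $\e>0$ and $q_0$ with the following property. Let $q\geq q_0$, and let $\bG=(A,B,E)$ be an algebraic graph of complexity at most $s$ over $\overline{\F}_q$ with
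$$\dim E>\Big(2-\frac1r+\frac1{rk}\Big)d(\bG).$$
Then every subgraph of $\bG(q)$ with at least $q^{\dim E-\e}$ edges contains $\theta_{k,t}[r]$.
\end{theorem}

The subgraph here is arbitrary, and need not have any algebraic description.

The second class consists of random samples from product graphs. Let $W$ be a finite graph, with loops allowed. The \emph{tensor power} $W^{\otimes r}$ has vertex set $V(W)^r$, and two tuples are adjacent if they are adjacent in every coordinate. To define the random graph $G(n,W^{\otimes r})$ on $[n]$, choose independent uniformly random vertices $\xi_1,\dots,\xi_n$ of $W^{\otimes r}$, and join $i\neq j$ if $\xi_i$ is adjacent to $\xi_j$.

\begin{theorem} \label{thm:product}
Let $\ex(n,F)=O(n^{2-\alpha})$, where $0\leq\alpha\leq1$, and fix $r\geq 1$ and $\e>0$. Let $W=W(n)$ be any graph such that the edge probability of $G(n,W^{\otimes r})$ is at least $n^{-\alpha/r+\e}$. Then $G(n,W^{\otimes r})$ contains $F[r]$ with probability $1-o(1)$.
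\end{theorem}

Nothing is assumed about the size or the structure of $W$. For example, the graph on $\{0,1\}^{rm}$ joining strings at Hamming distance at most $\tau rm$ contains the $r$th tensor power of the corresponding graph on $\{0,1\}^m$. Random samples of such Hamming graphs are the hosts in the counterexample \cite{OAI} to the degeneracy conjecture.

Finally, for $r=2$ the underlying idea also applies to a class of a different nature.

\begin{proposition} \label{prop:cayley}
Let $\ex(n,F)=O(n^{2-\alpha})$, where $0\leq\alpha\leq1$. Then every $F[2]$-free Cayley graph of an abelian group of order $n$ has $O(n^{2-\alpha/2})$ edges.
\end{proposition}

\subsection{Outline of the proofs}

Let $G$ have $n$ vertices and density $p$. As in \cite{GJN,Jan,JMN}, consider the auxiliary graph on $r$-sets of vertices in which two sets are adjacent if they span a $K_{r,r}$. It has about $n^r$ vertices and density at least about $p^{r^2}$, so it contains $F$ once $p$ is much larger than $n^{-\alpha/r}$. The difficulty is that the $r$-sets in this copy of $F$, though distinct, may overlap. In each of our proofs, a symmetry that permutes the elements of all the $r$-sets at once rules out partial overlaps.

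For Proposition \ref{prop:cayley} and Theorem \ref{thm:algebraic}, we only use $r$-sets that are orbits of a single permutation, since distinct orbits are disjoint. In the algebraic case the permutation is the Frobenius map of $\F_{Q^r}$ over $\F_Q$. This is a standard twisting construction, and Frobenius orbits also underlie the norm graphs \cite{KRS96}. The point is to show that many pairs of orbits span a $K_{r,r}$. For this we find a large \emph{irreducible} variety of copies of $K_{r,r}$ that is invariant under a cyclic shift.

For Theorem \ref{thm:theta}, we show that this invariance survives the operation of taking independent copies of a configuration over a part of it. It follows that if the ends of a generic blown-up path determine one vertex of an interior $r$-set up to finitely many choices, then they determine all $r$ of them. We can then use a shortest path that is not determined by its ends, in the spirit of Faudree and Simonovits \cite{FS83} and Conlon, Janzer and Lee \cite{CJL}. Taking copies corresponds to an application of H\"older's inequality, which is why the argument works in dense subgraphs. Our way of comparing dimensions with counts is taken from the theory of pseudofinite dimension \cite{Hr13}.

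For Theorem \ref{thm:product}, the bound on $\ex(n,F)$ gives a random homomorphism from $F[r]$ to $W$ that is spread, in a sense similar to \cite{FKNP}, on unions of whole $r$-sets. We use a different cyclic shift of it in each tensor factor. An uncrossing argument shows that the result is spread on every set of vertices.

\section{The proofs}

\textbf{Notation.} Asymptotic notation may hide constants depending on $F$, $r$, $k$, $t$ and $s$. For an $r$-tuple $X=(x_1,\dots,x_r)$ we write $\sigma X=(x_2,\dots,x_r,x_1)$. The map $\sigma$ acts on a sequence of $r$-tuples by acting on each of them. The words open and closed refer to the Zariski topology.

We use two standard counting facts (see \cite{LW54}). In both, the sets lie in $\overline{\F}_q^{\,N}$, and the implied constants depend only on $N$ and on the number and degrees of the defining polynomials.
\begin{enumerate}[label=(C\arabic*)]
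\item \label{upper} A constructible set of dimension $m$ has $O(q^m)$ points in $\F_q^N$.
\item \label{LW} (Lang--Weil) An irreducible closed set of dimension $m$ that is mapped to itself by the coordinatewise $q$th power map has $q^m+O(q^{m-1/2})$ points in $\F_q^N$.
\end{enumerate}

We begin with the simplest of our arguments.

\begin{proof}[Proof of Proposition \ref{prop:cayley}]
Let $\Gamma$ be the group, and let $x,y$ be adjacent when $x-y\in S$, where $S=-S$ and $0\notin S$. For $c\in\Gamma$, define a graph $H_c$ whose vertices are the pairs $\{x,c-x\}$ with $2x\neq c$. Join $\{x,c-x\}$ to $\{y,c-y\}$ if $x-y\in S$ and $x+y-c\in S$. Since $S=-S$, this says exactly that the two pairs span a $K_{2,2}$. Distinct vertices of $H_c$ are disjoint pairs, so $H_c$ is $F$-free.

There are $n|S|^2$ triples $(x,y,c)$ with $x-y\in S$ and $x+y-c\in S$. At most $2n|S|$ of them have $c\in\{2x,2y\}$. Each remaining triple gives an edge of $H_c$, and each edge arises from at most $8$ triples. Hence some $H_c$ has at least $|S|(|S|-2)/8$ edges. Therefore $|S|=O(n^{1-\alpha/2})$, as required.
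\end{proof}

\subsection{Generic points and symmetric sequences} \label{subsec:generic}

Let $K$ be algebraically closed, and let $\Omega\supset K$ be an algebraically closed field of infinite transcendence degree over $K$. For a finite tuple $a$ over $\Omega$, its \emph{locus} $\loc(a)$ is the irreducible closed set defined by all polynomials over $K$ that vanish at $a$. We call $a$ a \emph{generic point} of $\loc(a)$. Every irreducible closed set has one. We write $a\equiv a'$ if $\loc(a)=\loc(a')$, or equivalently, if $a\mapsto a'$ defines a $K$-isomorphism $K(a)\to K(a')$.

Let $\dim(a/b)$ be the transcendence degree of $K(a,b)$ over $K(b)$, and let $\dim(a)=\dim\loc(a)$ be that of $K(a)$ over $K$. Then
$$\dim(a,a'/b)=\dim(a/b)+\dim(a'/a,b)\quad\text{and}\quad\dim(a/b,b')\leq\dim(a/b).$$

Let $b$ be a subtuple of $a$, let $L$ be the algebraic closure of $K(b)$ in $\Omega$, and let $V$ be the locus of $a$ over $L$. As $L$ is algebraically closed, $V^m$ is irreducible. We say that $a^1,\dots,a^m$ are \emph{independent copies of $a$ over $b$} if $(a^1,\dots,a^m)$ is a generic point of $V^m$ over $L$. Such copies exist, and we may take $a^1=a$. Each $a^i$ satisfies $a^i\equiv a$ and contains $b$ in the same positions as $a$ does. Moreover, for every subtuple $u$ of $a^i$,
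\begin{equation} \label{eqn:indep}
\dim\big(u/b,(a^j)_{j\neq i}\big)=\dim(u/b).
\end{equation}
In particular, $\dim(a^1,\dots,a^m)=m\dim(a)-(m-1)\dim(b)$.

\begin{lemma} \label{lemma:unique}
Let $a\equiv \tilde a$, and let $b$ and $\tilde b$ be corresponding subtuples. Let $a^1,\dots,a^m$ be independent copies of $a$ over $b$, and let $\tilde a^1,\dots,\tilde a^m$ be independent copies of $\tilde a$ over $\tilde b$. Then $(a^1,\dots,a^m)\equiv(\tilde a^1,\dots,\tilde a^m)$.
\end{lemma}

\begin{proof}
Define $L,V$ and $\tilde L,\tilde V$ as above. Extend the isomorphism $K(a)\to K(\tilde a)$ to the algebraic closures of these fields. It restricts to a $K$-isomorphism $L\to\tilde L$ that carries the ideal of $V$ to the ideal of $\tilde V$, and hence the ideal of $V^m$ to that of $\tilde V^m$. So the last two ideals contain the same polynomials over $K$.
\end{proof}

A \emph{part} is an $r$-tuple of points of $\Omega^s$, which are called its \emph{entries}. A sequence $a$ of parts is \emph{symmetric} if $\sigma a\equiv a$. Subsequences of symmetric sequences are clearly symmetric.

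\begin{lemma} \label{lemma:symmetric}
Let $a$ be a symmetric sequence of parts, and let $b$ be a subsequence.
\begin{enumerate}[label=(\alph*)]
\item If $a^1,\dots,a^m$ are independent copies of $a$ over $b$, then $(a^1,\dots,a^m)$ is symmetric.
\item If $X$ is a part of $a$ with $\dim(X/b)>0$, then $\dim(x/b)>0$ for every entry $x$ of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tuples $\sigma a^1,\dots,\sigma a^m$ are independent copies of $\sigma a$ over $\sigma b$, so (a) follows from Lemma \ref{lemma:unique}. For (b), write $X=(x_1,\dots,x_r)$. We have $(x_{i+1},\sigma b)\equiv(x_i,b)$ and $K(\sigma b)=K(b)$. So $\dim(x_i/b)$ does not depend on $i$, and these $r$ numbers have sum at least $\dim(X/b)$.
\end{proof}

The variety of all copies of $K_{r,r}$ in an algebraic graph may have many components, which $\sigma$ permutes. The next lemma finds a large irreducible subvariety that is invariant.

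\begin{lemma} \label{lemma:krr}
Let $x,y\in\Omega^s$ satisfy $\dim(x),\dim(y)\leq d$ and $\dim(x,y)=2d-c$, where $rc<d$. Let $(x_1,y),\dots,(x_r,y)$ be independent copies of $(x,y)$ over $y$, and put $X=(x_1,\dots,x_r)$. Let $(X,y_1),\dots,(X,y_r)$ be independent copies of $(X,y)$ over $X$, and put $Y=(y_1,\dots,y_r)$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $(x_i,y_j)\equiv(x,y)$ for all $i,j$.
\item $(X,Y)$ is symmetric.
\item $\dim(X,Y)\geq 2rd-r^2c$.
\item The entries of $X$ are distinct, and so are the entries of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(x_i,y_j)\equiv(x_i,y)\equiv(x,y)$. Reordering independent copies gives independent copies, so Lemma \ref{lemma:unique} shows that $(\sigma X,y)\equiv(X,y)$. The tuples $(\sigma X,y_2),\dots,(\sigma X,y_r),(\sigma X,y_1)$ are independent copies of $(\sigma X,y)$ over $\sigma X$. A second application of Lemma \ref{lemma:unique} gives (b).

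Next, $\dim(X,y)=r(2d-c)-(r-1)\dim(y)\geq (r+1)d-rc$. Since $\dim(X)\leq rd$,
$$\dim(X,Y)=r\dim(X,y)-(r-1)\dim(X)\geq 2rd-r^2c.$$
Finally, $\dim(x/y)\geq d-c>0$ and $\dim(y/X)\geq d-rc>0$, so (d) follows from \eqref{eqn:indep}.
\end{proof}

\subsection{Using Frobenius orbits as parts}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Let $K=\overline{\F}_q$, $d=d(\bG)$ and $c=2d-\dim E$. Suppose that $c<\alpha d/r$. Then $rc<d$. Let $(x,y)$ be a generic point of a component of largest dimension of the closure of $E$. It satisfies the conditions defining $E$. Take $(X,Y)$ from Lemma \ref{lemma:krr} and let $Z=\loc(X,Y)\subset (K^s)^r\times(K^s)^r$. Then $Z$ is irreducible, $\sigma Z=Z$, and
\begin{equation} \label{eqn:dimZ}
\dim Z\geq 2rd-r^2c>(2-\alpha)rd.
\end{equation}
The points of $Z$ that form a labelled copy of $K_{r,r}$ in $\bG$ make up a constructible set. By Lemma \ref{lemma:krr}(a) and (d), the generic point satisfies its defining conditions, so this set contains a non-empty open subset $Z^\circ$ of $Z$.

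Choose a finite field over which $Z$ is defined. Let $Q$ be a large power of its order, with $\bG$ and $Z$ fixed, and let $\Fr$ be the coordinatewise $Q$th power map. Take a basis $\zeta_1,\dots,\zeta_r$ of $\F_{Q^r}$ over $\F_Q$, and define a $K$-linear map $T$ on $(K^s)^r$ by
$$T(u_1,\dots,u_r)=\Big(\sum_{j=1}^r\zeta_j^{Q^{i-1}}u_j\Big)_{i=1}^r.$$
It is invertible, since the automorphisms of $\F_{Q^r}$ over $\F_Q$ are linearly independent. Let $T$ act on both factors of $(K^s)^r\times(K^s)^r$. By definition, $\Fr(Tu)=\sigma T(\Fr\, u)$.

If $Tu\in Z$, then $T(\Fr\,u)=\sigma^{-1}\Fr(Tu)\in Z$. Thus the irreducible closed set $T^{-1}Z$ is mapped to itself by $\Fr$. A linear change of variables does not increase the number or the degrees of defining polynomials. Applying \ref{LW} to $T^{-1}Z$ and \ref{upper} to $T^{-1}(Z\setminus Z^\circ)$, we find that $T^{-1}Z^\circ$ has at least $Q^{\dim Z}/2$ points with coordinates in $\F_Q$. Their images under $T$ are points of $Z^\circ$ of the form
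$$\big((v,\Fr\,v,\dots,\Fr^{r-1}v),\ (w,\Fr\,w,\dots,\Fr^{r-1}w)\big),\qquad v,w\in\F_{Q^r}^s.$$

Let $H$ be the bipartite graph whose vertices are the $\Fr$-orbits of size $r$ contained in $A$ and those contained in $B$, two orbits being adjacent if they span a $K_{r,r}$ in $\bG$. These orbits lie in $\F_{Q^r}^s$, so $H$ has $O(Q^{rd})$ vertices by \ref{upper}. We have shown that it has at least $Q^{\dim Z}/(2r^2)$ edges. By \eqref{eqn:dimZ}, $H$ contains $F$ when $Q$ is large. Distinct orbits are disjoint, so $\bG$ contains $F[r]$, a contradiction. The last sentence of the theorem now follows from \ref{upper}.
\end{proof}

\subsection{Counting configurations in a dense subgraph} \label{subsec:abundant}

In this subsection and the next we prove Theorem \ref{thm:theta}. Suppose that it fails. Then for every $i\geq 1$ there are a prime power $q_i\geq i$, an algebraic graph $\bG_i=(A_i,B_i,E_i)$ as in the theorem, and a $\theta_{k,t}[r]$-free subgraph $G_i$ of $\bG_i(q_i)$ with at least $q_i^{\dim E_i-1/i}$ edges. Passing to a subsequence, we may assume that $d=d(\bG_i)$ and $c=2d-\dim E_i$ are independent of $i$. The hypothesis on $\dim E_i$ becomes
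\begin{equation} \label{eqn:hyp}
k(d-rc)>d.
\end{equation}

To make all estimates uniform in $i$, we fix a non-principal ultrafilter on $\mathbb N$ and let $K$ be the ultraproduct of the fields $\overline{\F}_{q_i}$. This is an algebraically closed field. From now on, statements involving $i$ are meant to hold for a set of $i$ in the ultrafilter, and $o(1)$ denotes a quantity tending to zero along it. A constructible set $V$ over $K$ is described by finitely many polynomials. Choosing representatives of their coefficients gives sets $V_i$ over $\overline{\F}_{q_i}$ of bounded complexity, and the same goes for morphisms. Inclusions, dimensions and bounds on the dimensions of fibres are first-order properties of the coefficients, so they pass between $V$ and the $V_i$ (see \cite[Appendix A]{BGT} for this formalism). In particular, the $\bG_i$ define an algebraic graph $(A,B,E)$ over $K$ with $\dim A,\dim B\leq d$ and $\dim E=2d-c$.

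A \emph{configuration} is a tuple $a$ of points of $\Omega^s$ in which some ordered pairs of positions are \emph{marked}. Let $R_i(a)$ be the set of points of $\loc(a)_i$ that have coordinates in $\F_{q_i}$ and in which every marked pair belongs to $E(G_i)\subset A_i\times B_i$. We call $a$ \emph{abundant} if
$$|R_i(a)|\geq q_i^{\dim(a)-o(1)}.$$
By \ref{upper}, a proper closed subset of $\loc(a)$ accounts for only $O(q_i^{\dim(a)-1})$ points. So this lower bound persists when we restrict to any non-empty open subset of $\loc(a)$.

\begin{lemma} \label{lemma:abundant}
Let $a$ be an abundant configuration and let $b$ be a subtuple.
\begin{enumerate}[label=(\alph*)]
\item The configuration $b$, with the marks inherited from $a$, is abundant.
\item If $a^1,\dots,a^m$ are independent copies of $a$ over $b$, each marked in the same way as $a$, then $(a^1,\dots,a^m)$ is abundant.
\end{enumerate}
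\end{lemma}

\begin{proof}
Write $V=\loc(a)$. By the theorem on the dimension of fibres, the projection $V\to\loc(b)$, restricted to a suitable non-empty open set, has all fibres of dimension at most $\dim(a/b)$. By \ref{upper}, each of these fibres contains $O(q_i^{\dim(a/b)})$ points of $R_i(a)$. Since $R_i(a)$ projects into $R_i(b)$, this proves (a).

For (b), applying H\"older's inequality to the projection is not enough, since the resulting tuples might lie on the wrong component of the fibre product. We first refine the projection. The algebraic closure of $K(b)$ inside $K(a)$ is a finite extension of $K(b)$, so it equals $K(b')$ for some finite tuple $b'$ extending $b$. Let $U=\loc(b')$, and let $f$ be the dominant rational map from $V$ to $U$ with $f(a)=b'$. Let $U^\circ\subset U$ be a non-empty open set on which the projection to $\loc(b)$ has finite fibres. By generic flatness, there is a non-empty open set $V^\circ\subset V$ on which $f$ is a flat morphism to $U^\circ$. Put
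$$P=\{(z_1,\dots,z_m)\in (V^\circ)^m: f(z_1)=\dots=f(z_m)\}.$$

The fibre product $P$ is flat over $U^\circ$, so each of its irreducible components dominates $U^\circ$. As $K(b')$ is algebraically closed in $K(a)$, the generic fibre of $f$ is geometrically irreducible. Hence the generic fibre of $P\to U^\circ$ is irreducible. It follows that $P$ is irreducible, of dimension $m\dim(a)-(m-1)\dim(b)$. Since $b'$ is algebraic over $K(b)$, every copy $a^j$ satisfies $f(a^j)=b'$. So $(a^1,\dots,a^m)$ is an $\Omega$-point of $P$, and by comparing dimensions we see that its locus is the closure of $P$.

Let $R=R_i(a)\cap V_i^\circ$, so that $|R|\geq q_i^{\dim(a)-o(1)}$. The projection to $\loc(b)_i$ takes $O(q_i^{\dim(b)})$ values on $R$. Above each of them lie $O(1)$ points of $U_i^\circ$, so $f_i$ also takes $O(q_i^{\dim(b)})$ values on $R$. By H\"older's inequality,
$$|R^m\cap P_i|\geq q_i^{m\dim(a)-(m-1)\dim(b)-o(1)}.$$
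All of these tuples belong to $R_i(a^1,\dots,a^m)$.
\end{proof}

The subtuple $b$ is repeated in $(a^1,\dots,a^m)$, and the corresponding positions are equal at every point of the locus. We identify these positions from now on.

\subsection{Finding a blown-up theta graph}

The closure of $E$ has finitely many irreducible components, so one of them contains $q_i^{2d-c-o(1)}$ edges of $G_i$. By \ref{upper} it has dimension $2d-c$. Its generic point $(x,y)$, with this pair marked, is an abundant configuration. By \eqref{eqn:hyp} we may construct $(X,Y)$ as in Lemma \ref{lemma:krr}. By Lemma \ref{lemma:abundant}, $(X,Y)$ is abundant with all $r^2$ pairs $(x_i,y_j)$ marked.

A \emph{chain of length $j$} is a symmetric sequence of parts $(X_0,\dots,X_j)$, assigned alternately to the sides $A$ and $B$, with the following two properties. The entries within each part are distinct, and the sequence is abundant when all pairs between consecutive parts are marked (each directed from side $A$ to side $B$). Thus $(X,Y)$ is a chain of length $1$, and any run of consecutive parts of a chain is a chain.

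We use one operation to lengthen a chain $a=(X_0,\dots,X_j)$. Let $b$ be a subsequence containing $X_j$, and let $a,a'$ be independent copies of $a$ over $b$. Let $X_{j+1}$ be the part of $a'$ corresponding to $X_{j-1}$. By Lemmas \ref{lemma:symmetric}(a) and \ref{lemma:abundant}, $(X_0,\dots,X_{j+1})$ is a chain. We call it the \emph{extension of $a$ over $b$}. It satisfies
\begin{equation} \label{eqn:extension}
(b,X_{j+1})\equiv(b,X_{j-1})\quad\text{and}\quad \dim(X_{j+1}/X_0,\dots,X_j)=\dim(X_{j-1}/b).
\end{equation}

Call a chain $(X_0,\dots,X_j)$ \emph{flexible} if $j\geq2$ and
\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} $\dim(X_h/X_0,\dots,X_{h-1})>0$ for all $1\leq h\leq j$, and
\item \label{F2} $\dim(X_h/X_0,X_j)>0$ for all $0<h<j$.
\end{enumerate}

\begin{lemma} \label{lemma:short}
There is a flexible chain of length at most $k$.
\end{lemma}

\begin{proof}
Start with $(X_0,X_1)=(X,Y)$ and repeatedly extend over the last part, until we reach a chain $(X_0,\dots,X_k)$. By \eqref{eqn:extension}, any two consecutive parts together have dimension $\dim(X,Y)\geq 2rd-r^2c$, while each part has dimension at most $rd$. Using \eqref{eqn:extension} again,
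$$\dim(X_h/X_0,\dots,X_{h-1})\geq r(d-rc)>0\qquad(1\leq h\leq k).$$
So every run of consecutive parts satisfies \ref{F1}. Summing over $h$ and using \eqref{eqn:hyp},
$$\dim(X_1,\dots,X_{k-1}/X_0,X_k)\geq kr(d-rc)-rd>0.$$

Choose a shortest run $(Y_0,\dots,Y_j)$ of consecutive parts that has positive dimension over $(Y_0,Y_j)$. Clearly $j\geq 2$. For $0<h<j$, the dimension of this run over its ends is at most
$$\dim(Y_h/Y_0,Y_j)+\dim(Y_0,\dots,Y_h/Y_0,Y_h)+\dim(Y_h,\dots,Y_j/Y_h,Y_j).$$
The last two terms vanish by minimality, so the first is positive. This is \ref{F2}.
\end{proof}

\begin{lemma} \label{lemma:longer}
If $(X_0,\dots,X_j)$ is flexible, then so is its extension over $(X_0,X_j)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:extension}, $\dim(X_{j+1}/X_0,\dots,X_j)=\dim(X_{j-1}/X_0,X_j)>0$, which gives \ref{F1}. For $0<h<j$, equation \eqref{eqn:indep} gives
$$\dim(X_h/X_0,X_{j+1})\geq\dim(X_h/X_0,X_j,X_{j+1})=\dim(X_h/X_0,X_j)>0.$$
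Finally, $(X_0,X_j,X_{j+1})\equiv(X_0,X_j,X_{j-1})$. Therefore $\dim(X_j/X_0,X_{j+1})$ is equal to $\dim(X_j/X_0,X_{j-1})$, which is positive by \ref{F1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
By Lemmas \ref{lemma:short} and \ref{lemma:longer}, there is a flexible chain $a=(X_0,\dots,X_k)$. By \ref{F1} and Lemma \ref{lemma:symmetric}(b), each entry of $X_h$ has positive dimension over the earlier parts. So all entries of $a$ are distinct. By \ref{F2} and Lemma \ref{lemma:symmetric}(b), \emph{every} entry of every interior part has positive dimension over $(X_0,X_k)$.

Take $t$ independent copies of $a$ over $(X_0,X_k)$. By \eqref{eqn:indep}, an interior entry of one copy has positive dimension over all the other copies, so it does not occur in them. We obtain a configuration $a^*$ with distinct entries whose marked pairs form $\theta_{k,t}[r]$. By Lemma \ref{lemma:abundant}, it is abundant. The points with distinct entries form a non-empty open subset of $\loc(a^*)$, so $R_i(a^*)$ contains such a point. This is a copy of $\theta_{k,t}[r]$ in $G_i$, a contradiction.
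\end{proof}

\subsection{Spread homomorphisms into a tensor power}

We now prove Theorem \ref{thm:product}. Let $V=V(W)$, and let $p$ be the probability that two independent uniformly random vertices of $W$ are adjacent. The hypothesis says that $p^r\geq n^{-\alpha/r+\e}$, and in particular $\e\leq1$. Put $N=\lceil n^{1-\e/2}\rceil$ and $I=V(F[r])=V(F)\times\Z_r$, and let $n$ be large. We write $a\lesssim b$ if $a\leq(\log n)^{O(1)}b$. No implied constant depends on $W$.

The \emph{density} of a random element of a finite set is its probability mass function multiplied by the size of the set. For a random map on $I$ and $S\subset I$, its \emph{density on $S$} is the density of its restriction to $S$.

\begin{lemma} \label{lemma:blocks}
There is a random homomorphism $\omega\colon F[r]\to W$ whose density on $T\times\Z_r$ is at most $2N^{|T|}$ for every $T\subset V(F)$.
\end{lemma}

\begin{proof}
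Choose independent uniformly random $X_1,\dots,X_N\in V^{\Z_r}$. Define a graph $H$ on $[N]$ by joining $i\neq j$ if every entry of $X_i$ is adjacent to every entry of $X_j$. Two applications of Jensen's inequality show that the edge probability $\rho$ of $H$ is at least $p^{r^2}\geq n^{-\alpha+\e}$. Hence $\rho N\geq\rho N^\alpha\geq n^{\e/2}$. The number of edges of $H$ has mean $\rho\binom N2$ and variance $O(\rho N^3)$. By Chebyshev's inequality, with probability at least $1/2$ it exceeds $\ex(N,F)$.

Condition on this event, choose an embedding $\varphi$ of $F$ in $H$ by any fixed rule, and let $\omega(v,j)$ be the $j$th entry of $X_{\varphi(v)}$. This is a homomorphism. There are at most $N^{|T|}$ possibilities for $\varphi|_T$. By the union bound, any given value of $\omega|_{T\times\Z_r}$ has conditional probability at most $2N^{|T|}|V|^{-r|T|}$.
\end{proof}

This gives no useful control on sets that contain only some of the $r$ copies of a vertex. The next lemma is the only place where we use the tensor structure.

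\begin{lemma} \label{lemma:spread}
There is a random homomorphism $\psi\colon F[r]\to W^{\otimes r}$ whose density on $S$ is $\lesssim N^{|S|}$ for every $S\subset I$.
\end{lemma}

\begin{proof}
Take $\omega$ from Lemma \ref{lemma:blocks}. Let $\mu_S$ be the law of $\omega|_S$, and write $f_S(z)=|V|^{|S|}\mu_S(z|_S)$. For any $S,S'\subset I$,
$$\E\left[\frac{f_S(\omega)f_{S'}(\omega)}{f_{S\cup S'}(\omega)f_{S\cap S'}(\omega)}\right]=\sum_{z:\ \mu_{S\cup S'}(z)>0}\frac{\mu_S(z|_S)\mu_{S'}(z|_{S'})}{\mu_{S\cap S'}(z|_{S\cap S'})}\leq 1.$$
By Markov's inequality, the ratio on the left exceeds $\log n$ with probability at most $1/\log n$. Also, $f_S(\omega)<1/n$ with probability at most $1/n$, and $f_S\leq\max f_I\leq 2N^{|V(F)|}$ always.

Discard the outcomes in which one of these exceptional events occurs, and split the rest according to the dyadic ranges of all the numbers $f_S(\omega)$. We obtain an event $\Lambda$ with $\mathbb P(\Lambda)^{-1}\lesssim1$, and numbers $c_S$ such that $c_S\leq f_S(\omega)<2c_S$ on $\Lambda$. These numbers satisfy
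\begin{equation} \label{eqn:super}
c_Sc_{S'}\lesssim c_{S\cup S'}c_{S\cap S'}\qquad\text{and}\qquad c_{T\times\Z_r}\leq 2N^{|T|}.
\end{equation}
Conditioned on $\Lambda$, the density of $\omega$ on $S$ is everywhere at most $2c_S/\mathbb P(\Lambda)\lesssim c_S$.

Let $\omega_h$, for $h\in\Z_r$, be independent samples from this conditional distribution, and set
$$\psi(v,j)=\big(\omega_h(v,j+h)\big)_{h\in\Z_r}.$$
Each shift $(v,j)\mapsto(v,j+h)$ is an automorphism of $F[r]$, so $\psi$ is a homomorphism to $W^{\otimes r}$. Let $S_1,\dots,S_r$ be the $r$ shifts of $S$. By independence, the density of $\psi$ on $S$ is $\lesssim c_{S_1}\cdots c_{S_r}$.

Go through the pairs $i<j$ in lexicographic order, each time replacing $(S_i,S_j)$ by $(S_i\cup S_j,S_i\cap S_j)$. At the end the sets are nested, with the first one the largest. The number of sets containing a given element $(v,j)$ never changes. Initially this number is $m_v=|S\cap(\{v\}\times\Z_r)|$, which does not depend on $j$. So the final sets are $T_i\times\Z_r$, where $T_i=\{v:m_v\geq i\}$. By \eqref{eqn:super}, the original product is
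$$\lesssim\prod_{i=1}^r c_{T_i\times\Z_r}\lesssim N^{|T_1|+\dots+|T_r|}=N^{|S|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $g$ be the density of the map $\psi$ from Lemma \ref{lemma:spread}, and let $\xi\colon[n]\to V^r$ be the random sample defining $G(n,W^{\otimes r})$. Put
$$M=\sum_{\iota}g(\xi\circ\iota),$$
where the sum is over all injections $\iota\colon I\to[n]$. Since $g$ is supported on homomorphisms, $M>0$ implies that $G(n,W^{\otimes r})$ contains $F[r]$. Each term has mean $1$, so $\E M=(1-o(1))n^{|I|}$.

Terms whose injections have disjoint images are independent. Suppose that the images of $\iota$ and $\iota'$ share $m\geq1$ elements, and let $S=\iota^{-1}(\iota'(I))$. The conditional expectation of $g(\xi\circ\iota)$ given $\xi\circ\iota'$ is a value of the density of $\psi$ on $S$. Hence $\E[g(\xi\circ\iota)g(\xi\circ\iota')]\lesssim N^m$. There are $O(n^{2|I|-m})$ such pairs, so
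$$\frac{\mathrm{Var}\,M}{(\E M)^2}\lesssim\sum_{m=1}^{|I|}\Big(\frac Nn\Big)^m\lesssim n^{-\e/2}.$$
By Chebyshev's inequality, $M>0$ with probability $1-o(1)$.
\end{proof}

\section{Concluding remarks}

The proofs of Theorem \ref{thm:algebraic} and Proposition \ref{prop:cayley} apply without change when $F$ is replaced by any family of graphs. For instance, an abelian Cayley graph containing no $C_{2k}[2]$ for any $k\geq 2$ has $O(n^{3/2})$ edges. Janzer \cite{Jan} proved this bound for all graphs up to a polylogarithmic factor, and asked whether that factor can be removed.

For arbitrary host graphs, what we lack is a substitute for Lemma \ref{lemma:symmetric}(b). A family of blown-up paths can be invariant under $\sigma$ and still split into subfamilies that $\sigma$ permutes, in each of which the ends determine a different vertex of some interior part. Irreducibility excludes this in the algebraic setting, and we do not know how to exclude it in general.

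A more modest problem is to extend Theorem \ref{thm:theta} to every graph $F$. Equivalently, one would like a version of Theorem \ref{thm:algebraic} which only assumes that a dense subgraph of $\bG(q)$ is $F[r]$-free.

\end{document}
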